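\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage[square]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bs}{\bar\nabla^{K}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Steady-state Dirichlet approximation of the Wright-Fisher model
using conjugacy and the trapezoidal rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stationary distribution of the Wright-Fisher chain with parent independent
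mutation approaches a Dirichlet distribution as the population size $N$ grows.
We give a short, elementary proof that the error is $\mathrm{O}(1/N)$ for test
functions with four bounded derivatives. The bound is explicit, holds for all
mutation parameters, and implies the theorem of Braverman and Gan. The proof
rests on the derivative formula for Bernstein polynomials, the trapezoidal rule
and the mean of a Dirichlet posterior. It involves no diffusion, Stein equation
or interpolation operator.
\end{abstract}

\section{Introduction}

Consider a population of $N$ genes, each having one of $K\ge2$ types. The
frequencies of the first $K-1$ types form a point of the simplex
\[
\bs=\Big\{x\in\R^{K-1}: x_i\ge0,\ \sum_{i=1}^{K-1}x_i\le1\Big\},
\]
and we write $x_K=1-\sum_{i<K}x_i$ for the remaining frequency. Fix mutation
probabilities $p_1,\dots,p_K>0$ with $\Sigma=\sum_{i=1}^Kp_i\le1$. The
Wright-Fisher model with parent independent mutation, which goes back to
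\citet{Wright31}, is the Markov chain on $\bs\cap N^{-1}\mathbb{Z}^{K-1}$ that
moves from $u$ to $y$ with probability
\begin{equation}\label{eq:tp}
P_u(y)=\binom{N}{Ny_1,\dots,Ny_K}\prod_{i=1}^{K}\big((1-\Sigma)u_i+p_i\big)^{Ny_i}.
\end{equation}
These probabilities are positive, so there is exactly one stationary
distribution. Let $U$ have this distribution.

It helps to view a generation as two separate moves. Mutation first shifts the
frequencies deterministically, from $u_i$ to $(1-\Sigma)u_i+p_i$. The offspring
are then a sample of $N$ independent genes drawn with the shifted frequencies.

When the $p_i$ are of order $1/N$, the law of $U$ is close to a Dirichlet law.
For $K=2$, \citet{EN77} bounded the error by $\mathrm{O}(1/N)$ for test
functions with six derivatives. For general $K$, \citet{GRR17} obtained
$\mathrm{O}(1/\sqrt N)$ for test functions with Lipschitz second derivatives.
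\citet{BG23} reached $\mathrm{O}(1/N)$ with four derivatives, up to a boundary
term recalled below. Later, \citet{CXXZ24} compared the chain with the
Wright-Fisher diffusion uniformly in time, also with four derivatives. To state
the result we need the limit law and the metric.

For $\beta=(\beta_1,\dots,\beta_K)$ with positive entries and
$s=\sum_{i=1}^K\beta_i$, the law $\Dir(\beta)$ has density proportional to
$\prod_{i=1}^Kx_i^{\beta_i-1}$ on the interior of $\bs$. Its mean is
$q=(\beta_1,\dots,\beta_{K-1})/s$. Throughout,
\begin{equation}\label{eq:ass}
p_i=\frac{\beta_i}{2N},\quad 1\le i\le K,\qquad\text{so that}\qquad
\Sigma=\frac{s}{2N},
\end{equation}
and $N$ is any positive integer for which the model is defined, that is,
$\Sigma\le1$. Let $\cM_4$ consist of the functions $h:\R^{K-1}\to\R$ whose
partial derivatives of orders one to four are bounded by $1$ in absolute value,
and put
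\[
d_{\cM_4}(V,V')=\sup_{h\in\cM_4}\abs{\E h(V)-\E h(V')}.
\]

\begin{theorem}\label{thm:main}
Let $U$ be stationary for \eqref{eq:tp} with the mutation probabilities
\eqref{eq:ass}, and let $Z\sim\Dir(\beta)$. Then
\begin{equation}\label{eq:main}
d_{\cM_4}(U,Z)\le\frac1N\Big(K+3s+\frac{2K^2}{s}\Big).
\end{equation}
\end{theorem}

Theorem~1.1 of \citet{BG23} bounds the same distance by
$C(\beta,K)\big(N^{-1}+N^{-\beta_K/2}(1+N^2)\big)$, so it follows from
\eqref{eq:main}. Those authors expected their second term to be unnecessary.
One can already see this by letting time tend to infinity in the bound of
\citet{CXXZ24}, so our contribution is the proof and not the rate. In
Appendix~\ref{app:extra} we add that the constant can be made independent of
$K$, and that the order $1/N$ is exact.

All of the earlier proofs compare the chain with the generator of the
Wright-Fisher diffusion. \citet{GRR17} solve the Stein equation of the
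diffusion, and bound the derivatives of the solution through a coalescent
representation of its transition function. \citet{BG23} solve the Stein equation
of the chain. Their solution lives on a lattice, so they extend it by splines of
degree seven and treat a boundary layer separately. \citet{CXXZ24} use a
Lindeberg argument. It requires the regularity theory of \citet{Ethier76}, a
parabolic maximum principle for each derivative of the diffusion semigroup up to
order four, and estimates for the square of the generator.

We make no comparison with a diffusion, and show directly that mutation almost
undoes sampling. Let $W$ be the frequencies in a sample of size $N$ drawn from
$Z$, and apply the trapezoidal rule to $f(W)-f(Z)$ along the segment from $Z$ to
$W$. The slope at $Z$ has mean zero because sampling is unbiased. The slope at
$W$ is governed by the posterior mean of $Z$, which lies a fraction $s/(N+s)$ of
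the way from $W$ to $q$. The rule gives this slope the weight $1/2$, and
$s/(2(N+s))$ equals the mutation probability $\Sigma$ up to
$\mathrm{O}(N^{-2})$. Since a generation contracts distances by the factor
$1-\Sigma$, this one-step error leads to a stationary error of
$\mathrm{O}(1/N)$.

We have not seen this one-step argument elsewhere, but the tools around it are
known. Dividing a one-step error by a contraction gap is the standard
perturbation bound for Markov chains; see \citet{RS18}. The link between the
Wright-Fisher chain and Bernstein polynomials is developed in \citet{KYZ16} and
\citet{HN23}, and the formula for the derivatives of these polynomials is
classical; see \citet{VV15}. The idea of taking the smoothness estimates from
the chain is that of \citet{BG23}, and Lemma~\ref{lem:contract} is a counterpart
of their Stein factor bounds. They also mention the extension of \eqref{eq:tp}
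to all $u\in\bs$, though their proof does not use it. The average of two slopes
is familiar from the exchangeable pairs of \citet{Stein86}. No result of these
papers is assumed below.

Section~\ref{sec:proof} states three lemmas and deduces Theorem~\ref{thm:main}.
The lemmas are proved in Appendices~\ref{app:contract} and~\ref{app:onestep}.
Appendix~\ref{app:extra} is not needed for the theorem.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Notation}
\begin{itemize}
\item The vertices of $\bs$ are the unit vectors $e_1,\dots,e_{K-1}$ and
$e_K=0$. Given a random vector $V\in\bs$, let $\xi_1,\dots,\xi_N$ be
conditionally independent with $\mathbb{P}(\xi_j=e_i\mid V)=V_i$ for
$1\le i\le K$. Sampling and mutation are
\[
S(V)=\frac1N\sum_{j=1}^N\xi_j\qquad\text{and}\qquad m(x)=x-\Sigma(x-q).
\]
Both preserve $\bs$. Stationarity means that $S(m(U))$ has the law of $U$.

\item Let $\cF$ consist of the smooth $f:\R^{K-1}\to\R$ whose partial
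derivatives of orders one to four are bounded by $1$ in absolute value
\emph{on $\bs$}. For random vectors in $\bs$, put
\[
d(V,V')=\sup_{f\in\cF}\abs{\E f(V)-\E f(V')}.
\]
Then $d$ satisfies the triangle inequality and $d\le2$. Each $h\in\cM_4$ is the
uniform limit of its mollifications, which lie in $\cF$. Hence $d_{\cM_4}\le d$.

\item We write $\partial_v=\sum_{i<K}v_i\partial_i$ for the derivative along a
vector $v$, which is held fixed when differentiating. For $f\in\cF$, $x\in\bs$
and $1\le k\le4$,
\begin{equation}\label{eq:dir}
\abs{\partial_v^kf(x)}\le\norm{v}_1^k.
\end{equation}
If $v$ is the difference of two points of $\bs$, then $\norm v_1\le2$ and
$\norm v_2^2\le2$.
\end{itemize}

\subsection{Outline of the proof}
We compare both $U$ and $Z$ with $W=S(Z)$. There are three steps.
\begin{enumerate}
\item \textbf{Contraction:} sampling does not increase $d$, and mutation shrinks
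it.
\item \textbf{The trapezoidal rule:} up to $\mathrm{O}(N^{-2})$, the effect of
sampling on $\E f$ is a first-order term evaluated at $W$.
\item \textbf{Conjugacy:} because $Z$ is Dirichlet, mutation cancels that term.
\end{enumerate}

\subsubsection{Contraction}
The function $x\mapsto\E f(S(x))$ is a polynomial, and differentiating it gives
the first bound below. The second is the chain rule.
\begin{lemma}\label{lem:contract}
For all random vectors $V,V'\in\bs$,
\[
d\big(S(V),S(V')\big)\le d(V,V')\qquad\text{and}\qquad
d\big(m(V),m(V')\big)\le(1-\Sigma)\,d(V,V').
\]
\end{lemma}

\subsubsection{The trapezoidal rule}
The next lemma holds whatever the law of $Z$ on $\bs$.
\begin{lemma}\label{lem:trap}
We have $d(W,Z)\le K/N$, and for every $f\in\cF$,
\begin{equation}\label{eq:trap}
\Big|\E f(W)-\E f(Z)-\frac12\,\E\,\partial_{W-Z}f(W)\Big|\le\frac{K^2}{N^2}.
\end{equation}
\end{lemma}

\subsubsection{Conjugacy}
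The Dirichlet law enters only here, through the formula for $\E(Z\mid W)$.
\begin{lemma}\label{lem:conj}
We have $d(m(W),Z)\le\big(K^2+\tfrac32s^2\big)/N^2$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
By stationarity, Lemma~\ref{lem:contract} and the triangle inequality,
\[
d(U,W)=d\big(S(m(U)),S(Z)\big)\le d(m(U),Z)\le(1-\Sigma)\,d(U,W)+d(m(W),Z).
\]
As $d$ is finite, this gives $d(U,W)\le d(m(W),Z)/\Sigma$. Therefore
\[
d_{\cM_4}(U,Z)\le d(W,Z)+\frac{2N}{s}\,d(m(W),Z)
\le\frac KN+\frac{2K^2+3s^2}{sN},
\]
by Lemmas~\ref{lem:trap} and~\ref{lem:conj}.
\end{proof}

\appendix
\section{The sampling operator $S$}\label{app:contract}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
For a function $g$ and $0\le n\le N$, define the polynomial
\[
B_ng(x)=\sum_{i_1,\dots,i_n=1}^Kx_{i_1}\cdots x_{i_n}\,
g\Big(\frac{e_{i_1}+\dots+e_{i_n}}N\Big),
\]
with $B_0g=g(0)$. Fix $f\in\cF$. Since $\E f(S(V))=\E B_Nf(V)$, the first bound
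follows once we show that $B_Nf\in\cF$.

For $i<K$ let $\Delta_ig(y)=g(y+e_i/N)-g(y)$. We have $\partial_ix_i=1$,
$\partial_ix_K=-1$ and $e_K=0$, so the product rule gives
$\partial_iB_ng=nB_{n-1}\Delta_ig$. Thus the derivatives of $B_Nf$ of order
$k>N$ vanish, and for $k\le N$,
\begin{equation}\label{eq:bern}
\partial_{i_1}\cdots\partial_{i_k}B_Nf
=N(N-1)\cdots(N-k+1)\,B_{N-k}\Delta_{i_1}\cdots\Delta_{i_k}f.
\end{equation}
For $x\in\bs$, the value $B_{N-k}g(x)$ is an average of values $g(y)$ with
$y\ge0$ and $\norm y_1\le1-k/N$. For such $y$, the integral in
\[
\Delta_{i_1}\cdots\Delta_{i_k}f(y)=\int_{[0,1/N]^k}
\partial_{i_1}\cdots\partial_{i_k}f(y+t_1e_{i_1}+\dots+t_ke_{i_k})\,dt
\]
involves only points of $\bs$, so its absolute value is at most $N^{-k}$ when
$1\le k\le4$. Hence \eqref{eq:bern} is bounded by $1$ on $\bs$, and
$B_Nf\in\cF$.

For the second bound, the derivatives of $f\circ m$ of order $1\le k\le4$ are
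bounded on $\bs$ by $(1-\Sigma)^k\le1-\Sigma$. So $(f\circ m)/(1-\Sigma)\in\cF$
if $\Sigma<1$, and $f\circ m$ is constant if $\Sigma=1$.
\end{proof}

\section{The trapezoidal rule \& conjugacy}\label{app:onestep}

\begin{proof}[Proof of Lemma~\ref{lem:trap}]
Write $Y=W-Z=N^{-1}\sum_{j=1}^N\eta_j$, where $\eta_j=\xi_j-Z$. Fix $f\in\cF$
and set
\[
\phi(t)=\E f(Z+tY),\qquad\text{so that}\qquad
\phi^{(k)}(t)=\E\,\partial_Y^kf(Z+tY),\qquad0\le t\le1.
\]
Given $Z$, the $\eta_j$ are independent, identically distributed and centred.
So when we expand $\partial_Y^kf(Z)$, $\norm Y_2^2$ or $\norm Y_2^4$ in the
$\eta_j$, any term in which some index $j$ occurs exactly once has mean zero.
This gives
\[
\phi'(0)=0,\qquad
\abs{\phi'''(0)}=\frac{\abs{\E\,\partial_{\eta_1}^3f(Z)}}{N^2}\le\frac8{N^2},
\qquad\E\norm Y_2^2\le\frac2N,\qquad\E\norm Y_2^4\le\frac{12}{N^2}.
\]
For the last bound, at most $3N^2$ of the terms
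$\langle\eta_i,\eta_j\rangle\langle\eta_k,\eta_l\rangle$ survive, and each is at
most $4$. Since $Z+tY\in\bs$ and $\norm Y_1^2\le(K-1)\norm Y_2^2$, it follows
from \eqref{eq:dir} that on $[0,1]$,
\[
\abs{\phi''}\le\E\norm Y_1^2\le\frac{2K}N,\qquad
\abs{\phi'''}\le\abs{\phi'''(0)}+\E\norm Y_1^4
\le\frac{8+12(K-1)^2}{N^2}\le\frac{12K^2}{N^2}.
\]
As $\phi'(0)=0$, Taylor's theorem gives $\abs{\phi(1)-\phi(0)}\le K/N$, which is
the first claim. The trapezoidal rule for $\int_0^1\phi'(t)\,dt$ gives
\[
\Big|\phi(1)-\phi(0)-\frac{\phi'(0)+\phi'(1)}2\Big|
\le\frac1{12}\sup_{[0,1]}\abs{\phi'''}\le\frac{K^2}{N^2},
\]
which is \eqref{eq:trap}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conj}]
By Bayes' formula, the density of $Z$ given $W$ is proportional to
$\prod_{i=1}^Kx_i^{\beta_i+NW_i-1}$. This is a Dirichlet density with mean
$(sq+NW)/(N+s)$, so
\[
\E(W-Z\mid W)=\frac{s}{N+s}\,(W-q).
\]
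Fix $f\in\cF$ and let $J=\E\,\partial_{W-q}f(W)$, so that $\abs J\le2$. After
conditioning on $W$, \eqref{eq:trap} reads
\[
\Big|\E f(Z)-\E f(W)+\frac{s}{2(N+s)}\,J\Big|\le\frac{K^2}{N^2}.
\]
On the other hand, $m(W)-W=-\frac s{2N}(W-q)$ has $\ell_1$ norm at most $s/N$.
Taylor's theorem and \eqref{eq:dir} therefore give
\[
\Big|\E f(m(W))-\E f(W)+\frac{s}{2N}\,J\Big|\le\frac{s^2}{2N^2}.
\]
The two coefficients of $J$ differ by at most $s^2/(2N^2)$. Subtracting,
\[
\abs{\E f(m(W))-\E f(Z)}\le\frac{K^2}{N^2}+\frac{s^2}{2N^2}+\frac{s^2}{N^2}.
\qedhere
\]
\end{proof}

\section{The constant \& the rate}\label{app:extra}

The proof of Theorem~\ref{thm:main} is complete. We close with two complements.

\begin{proposition}
There is an absolute constant $c>0$ such that, in the setting of
Theorem~\ref{thm:main},
\[
\frac{c\,s\,q_1(1-q_1)}{(1+s)^2N}\le d_{\cM_4}(U,Z)
\le\frac1N\Big(2+3s+\frac{20}s\Big).
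\]
\end{proposition}

\begin{proof}
For the upper bound it suffices to prove Lemma~\ref{lem:trap} with $2$ in place
of $K$ and $10$ in place of $K^2$. Keep the notation of its proof, fix
$t\in[0,1]$, and let $X_n=Z+\frac tN\sum_{j\le n}\eta_j\in\bs$. Suppose $g$ is
smooth, with second-order partial derivatives bounded by $b$ on $\bs$. Each step
of $X_n$ is conditionally centred and has $\ell_1$ norm at most $2t/N$. Applying
Taylor's theorem to each step gives
\begin{equation}\label{eq:steps}
\abs{\E(g(X_n)\mid Z)-g(Z)}\le2bt^2/N,\qquad0\le n\le N.
\end{equation}
In particular $d(W,Z)\le2/N$. Now put $\eta=\eta_N$. By symmetry, Taylor's
theorem and $\E\,\partial_\eta f(X_{N-1})=0$,
\[
\phi'(t)=\E\,\partial_\eta f\Big(X_{N-1}+\frac tN\eta\Big)
=\frac tN\,\E\,\partial_\eta^2f(X_{N-1})+R,\qquad\abs R\le\frac{4t^2}{N^2}.
\]
Given $Z$, the vector $X_{N-1}$ is independent of $\eta$. So we may also
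condition on $\eta$ and use \eqref{eq:steps} with $g=\partial_\eta^2f$ and
$b=4$. With $a=N^{-1}\E\,\partial_\eta^2f(Z)$, this yields
$\abs{\phi'(t)-at}\le12t^2/N^2$. The trapezoidal rule is exact for $at$, whence
$\abs{\phi(1)-\phi(0)-\frac12\phi'(1)}\le(4+6)/N^2$, as required.

For the lower bound, stationarity gives $\E U_1=q_1=\E Z_1$ and
\[
\Var(U_1)=\Big(1-\frac1N\Big)(1-\Sigma)^2\,\Var(U_1)+\frac{q_1(1-q_1)}N.
\]
Since $(1-\Sigma)^2\ge1-s/N$, we get $\Var(U_1)\ge q_1(1-q_1)/(1+s-s/N)$, whereas
$\Var(Z_1)=q_1(1-q_1)/(1+s)$. Hence
\[
\E U_1^2-\E Z_1^2\ge\frac{s\,q_1(1-q_1)}{(1+s)^2N}.
\]
Fix a smooth, compactly supported $\chi:\R\to\R$ equal to $1$ on $[0,1]$, and
choose $c>0$ so that $h(x)=c\,x_1^2\chi(x_1)$ lies in $\cM_4$. This test
function gives the lower bound.
\end{proof}

\end{document}
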